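\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\p}{\partial}
\newcommand{\double}{\mathsf{D}}
\newcommand{\uS}{\underline{S}}
\newcommand{\slaD}{\slashed{D}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\spf}{\operatorname{sf}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
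\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kcw}{K\mbox{-cw}_2}
\newcommand{\hAcw}{\hat{A}\mbox{-cw}_2}

\begin{document}

\title[Two rotations and the spectral flow of Callias operators]{Two rotations, the spectral flow of Callias operators, and odd K-cowaist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of P.~Shi on Callias operators: the codimension zero and codimension one spectral flow formulas, and the upper bound for the odd K-cowaist of a spin manifold of positive scalar curvature. Each formula follows from a single $2\times2$ rotation on a direct sum of two operators. The manifold is never cut, and the two formulas need no boundary value problem, heat kernel or $KK$-theory. The argument also removes the sign condition on the potential from the first formula and the growth condition on the unitary from the second, and it gives an explicit constant in the K-cowaist bound.
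\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems compute an index on a complete manifold in terms of a closed one. The relative index theorem of Gromov and Lawson \cite{GL83} does so in codimension zero, and the Callias index theorem \cite{Callias,Anghel,Bunke} in codimension one. Shi \cite{Shi} found counterparts of both for the spectral flow, and used them to carry Gromov's K-cowaist obstruction \cite{Gromov} to positive scalar curvature (PSC) into odd dimensions. This paper reproves these three results, which are Theorems~1.1, 1.3 and 1.9 of \cite{Shi}, by a more elementary method.

\medskip

Let $M$ be a complete Riemannian manifold without boundary, and let $\calD_\Phi=D+\Phi\theta$ be a Callias operator on it (see Subsection~\ref{SS:Callias}). Fix a Callias support $M'$ with smooth boundary $\Sigma$. For an operator $A$ and a unitary $\rho$, write $\spf(A,\rho)$ for the spectral flow of the segment from $A$ to $\rho^{-1}A\rho$.

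In the first formula, $D=D_E\oplus(-D_F)$ is a Dirac operator twisted by a Gromov--Lawson pair $(E,F)$, and $D_{V(E,F)}$ is the associated operator on the double $\double M'$.

\begin{theorem}\label{T:zero}
Let $\rho=\rho^+\oplus\rho^-\in C^\infty(M,U(l)\oplus U(l))$, with $\rho^+=\rho^-$ locally constant outside $M'$. Let $\tilde\rho$ be the map on $\double M'$ that equals $\rho^+$ on the first copy of $M'$ and $\rho^-$ on the second. Then
\[
\spf(\calD_\Phi,\rho)=\spf(D_{V(E,F)},\tilde\rho).
\]
\end{theorem}

In the second formula, $D$ acts on a $\ZZ_2$-graded Dirac bundle $S=S^0\oplus S^1$ with grading operator $\theta$. Let $D_{\Sigma\pm}$ be the Dirac operators on $\Sigma$ acting on the positive and negative eigenbundles of $\Phi$ in $S^0_{|\Sigma}$.

\begin{theorem}\label{T:one}
For every $\rho\in C^\infty(M,U(l))$,
\[
\spf(\calD_\Phi,\rho)=\spf(D_{\Sigma+},\rho_{|\Sigma})=-\spf(D_{\Sigma-},\rho_{|\Sigma}).
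\]
\end{theorem}

\begin{remark}
Both statements contain those of \cite[Theorems~2.12 and 2.13]{Shi}. There, the first formula assumes that $\Phi$ has a definite sign at infinity. The second assumes that $[D,\rho]$ is relatively bounded, and is stated for $S^0=S^1=\uS$, two copies of one Dirac bundle. In that special case all three terms vanish (Remark~\ref{R:doubled}), which is why we treat general gradings. The parity of $\dim M$ plays no role in our proofs.
\end{remark}

\medskip

The third result concerns Shi's odd K-cowaist and $\hat A$-cowaist, whose definitions are recalled in Subsection~\ref{SS:cowaist}.

\begin{theorem}\label{T:psc}
Let $(M,g)$ be a complete Riemannian spin manifold of odd dimension $n\ge3$, whose boundary is compact and mean convex, or empty. If $\scal_g\ge\sigma^2n(n-1)$ with $\sigma>0$, then
\[
\hAcw(M)\le2\sigma^{-2}\qquad\text{and}\qquad\Kcw(M)\le\tfrac12(n^2-1)\,\sigma^{-2}.
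\]
In particular, no such $(M,g)$ has infinite K-cowaist.
\end{theorem}

The proofs in \cite{Shi} cut $M$ along $\Sigma$ and apply a splitting theorem \cite{ShiLN}, which comes from deforming elliptic boundary conditions. The compact piece is then treated with Getzler's heat trace formula \cite{Getzler} in codimension zero, and with the theorem of Gorokhovsky and Lesch \cite{GorLesch}, a heat kernel computation at the boundary, in codimension one. Later applications such as \cite{Liu1,Liu2} rely on the same results. Another route to Callias-type theorems is the Kasparov product \cite{Kucerovsky}. Van den Dungen's version \cite{Dungen}, for Hilbert modules and all gradings, is the closest earlier result to Theorem~\ref{T:one} on non-compact manifolds.

We work instead on a disjoint union of two manifolds. For Theorem~\ref{T:zero} we rotate the \emph{unitary} from $M$ to $\double M'$. For Theorem~\ref{T:one} we rotate the \emph{potential} between $M$ and a cylinder $\Sigma\times\RR$, which makes the direct sum invertible. Beyond basic operator theory, these proofs use only essential self-adjointness, the local elliptic estimate, Rellich's lemma and the spectrum of the harmonic oscillator. Theorem~\ref{T:psc} needs in addition the Lichnerowicz formula, the chiral boundary condition, and the index theorem on closed manifolds.

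The ingredients have precedents. The first rotation is the usual homotopy from $\rho\oplus1$ to $1\oplus\rho$ in K-theory, and the locality it yields is familiar from \cite{Higson,Roe}. The second is modelled on Bunke's proof of the relative index theorem \cite{Bunke}, where an almost anticommuting involution is built on a direct sum. Comparing two operators by coupling them is also the method of Furuta and Matsuo \cite{FM} for Wilson--Dirac operators. Comparison with a cylinder goes back to \cite{Anghel,Bunke}, and the description of spectral flow by a winding number is taken from \cite{BLP,Wahl}. The use of spectral flow for scalar curvature follows \cite{LSW,Shi}. The use of Adams operations follows \cite{Gromov,BH}, with Atiyah's description by cyclic powers \cite{Atiyah}.

\subsection*{Organization of this paper}
Section~\ref{S:sf} sets up the spectral flow and proves Theorems~\ref{T:zero} and \ref{T:one}. Section~\ref{S:psc} proves Theorem~\ref{T:psc}. No result of \cite{Shi,ShiLN,GorLesch} is used. We do not revisit the further quantitative estimates of \cite[Section~4]{Shi}.

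\section{Spectral flow formulas for Callias operators}\label{S:sf}

\subsection{Callias operators and coercive families}\label{SS:Callias}

We use the set-up of \cite{CZ,Shi}. Let $S\to M$ be a Dirac bundle with Clifford multiplication $\rmc$ and Dirac operator $D$. Let $\theta$ be a parallel self-adjoint involution that anticommutes with $\rmc$. It need only be defined outside a compact set, provided that it extends smoothly a little further. A \emph{Callias potential} is a self-adjoint endomorphism $\Phi$ that commutes with $\rmc$ and $\theta$, vanishes where $\theta$ is undefined, and satisfies
\[
\Phi^2-|[D,\Phi]|\ge\delta^2>0
\]
outside a compact set. Such a set is a \emph{Callias support}, and $\calD_\Phi=D+\Phi\theta$ is a \emph{Callias operator}.

Given $\rho\in C^\infty(M,U(l))$, we tacitly tensor all bundles with $\CC^l$ and put $D(r)=D+r\rho^{-1}[D,\rho]$ for $r\in[0,1]$. This operator anticommutes with $\theta$, and $[D(r),\Phi]=[D,\Phi]$. Hence, for $\lambda\ge1$ and $u\in C_c^\infty$ supported outside a Callias support,
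\begin{equation}\label{E:square}
\|(D(r)+\lambda\Phi\theta)u\|^2=\|D(r)u\|^2+\lambda^2\|\Phi u\|^2+\lambda\langle[D,\Phi]\theta u,u\rangle\ge\delta^2\|u\|^2 .
\end{equation}

Now let $D$ be any formally self-adjoint Dirac-type operator on a complete, possibly disconnected, manifold $X$. Let $\calC$ be the space of smooth compactly supported sections. For the sake of Section~\ref{S:psc} only, we allow $X$ to have a compact boundary with inward unit normal $\nu$. In that case sections in $\calC$ must satisfy the \emph{chiral condition} $\rmc(\nu)\theta u=u$ on $\p X$. We use two standard facts (see \cite{Chernoff}, and \cite{BB} for the boundary case).
\begin{itemize}
\item For each smooth self-adjoint endomorphism $V$, the operator $D+V$ is essentially self-adjoint on $\calC$.
\item For $u\in\calC$ supported in a fixed compact set, $\|u\|_{H^1}\le C(\|Du\|+\|u\|)$.
\end{itemize}

\begin{definition}\label{D:coercive}
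A family $A_s=D+V_s+W_s$, $s\in[0,1]^k$, is \emph{coercive} if there are a compact set $K\supset\p X$ and $\delta>0$ such that:
\begin{enumerate}
\item $V_s$ is a smooth self-adjoint endomorphism, jointly continuous in $s$ and the point of $X$;
\item $W_s=1_KW_s1_K$ is a bounded self-adjoint operator on $L^2$, norm continuous in $s$;
\item $\|A_su\|\ge\delta\|u\|$ for all $s$ and all $u\in\calC$ supported outside $K$.
\end{enumerate}
We identify $A_s$ with its self-adjoint closure.
\end{definition}

The term $W_s$ will couple different components of $X$. The domain of $A_s$ may vary with $s$, but the spectrum near zero is well behaved.

\begin{lemma}\label{L:cont}
For a coercive family and $f\in C_c(-\delta,\delta)$, the operator $f(A_s)$ has finite rank and is continuous in $s$ in the trace norm.
\end{lemma}

\begin{proof}
Let $f$ be supported in $[-b,b]$, where $b<\delta$. Given $\varepsilon>0$, completeness provides a compactly supported $\eta:X\to[0,1]$ with $\eta=1$ near $K$ and $|\D\eta|\le\varepsilon$. Since $A_s(1-\eta)u=(1-\eta)A_su-\rmc(\D\eta)u$, condition (3) gives
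\[
(\delta-b)\|(1-\eta)u\|\le\|(A_s-\mu)u\|+\varepsilon\|u\|\qquad\text{for }|\mu|\le b .
\]
Also $\|\eta u\|_{H^1}\le C_\eta(\|A_su\|+\|u\|)$, uniformly in $s$. Both estimates extend from $\calC$ to the domain of $A_s$. By Rellich's lemma, any sequence of unit vectors $u_i$ with $(A_{s_i}-\mu_i)u_i\to0$ and $|\mu_i|\le b$ therefore has a convergent subsequence.

So $A_s$ has no essential spectrum in $[-b,b]$, and the unit eigenvectors of all the $A_s$ with eigenvalue in $[-b,b]$ form a precompact set. Such a set contains only orthonormal systems of bounded size. Thus the $f(A_s)$ have bounded rank and form a precompact set in the trace norm. Finally, $A_su$ is continuous in $s$ on the common core $\calC$, so $f(A_s)$ is strongly continuous \cite[Theorems~VIII.20 and VIII.25]{RS}. By precompactness it is continuous in the trace norm.
\end{proof}

\subsection{Spectral flow as a winding number}

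Suppose $\mu\in(-\delta,\delta)$ is not in the spectrum of $A_{s_0}$. Taking $f=1$ near $\mu$ with $f(A_{s_0})=0$, we see that a neighborhood of $\mu$ misses the spectrum of $A_s$ for all $s$ near $s_0$. So for a coercive path $A_r$ we can choose $0=r_0<\dots<r_N=1$ and $\varepsilon_j\in(0,\delta)$ such that $\pm\varepsilon_j$ are not eigenvalues of $A_r$ for $r\in[r_{j-1},r_j]$. The \emph{spectral flow} is given by the usual formula \cite{BLP}, which is also the convention of \cite{GorLesch,Shi}:
\begin{equation}\label{E:sf}
\sum_{j=1}^N\Big(\rk1_{[0,\varepsilon_j)}(A_{r_j})-\rk1_{[0,\varepsilon_j)}(A_{r_{j-1}})\Big).
\end{equation}
We write it as $\spf(A,\rho)$ when $A_r=(1-r)A+r\rho^{-1}A\rho$ for a unitary $\rho$ with $\rho\,\calC=\calC$.

\begin{proposition}\label{P:sf}
The integer $\spf(A,\rho)$ does not depend on the choices, and has the following properties.
\begin{enumerate}
\item If $(1-r)A_s+r\rho_s^{-1}A_s\rho_s$ is a coercive family in $(r,s)$, then $\spf(A_s,\rho_s)$ is independent of $s$.
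\item It is additive under direct sums, and $\spf(-A,\rho)=-\spf(A,\rho)$.
\item It vanishes if every operator of the path is invertible, or if $\rho=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a continuous function $\kappa$ equal to $0$ on $(-\infty,-\delta/2]$ and to $1$ on $[\delta/2,\infty)$. By Lemma~\ref{L:cont}, $r\mapsto\det\exp(2\pi i\kappa(A_r))$ is a path in the unit circle. It is a loop, since $A_0$ and $A_1$ are unitarily equivalent. On $[r_{j-1},r_j]$ its argument, divided by $2\pi$, has the continuous branch
\[
\Tr(\kappa-1_{[\varepsilon_j,\infty)})(A_r)=\Tr(\kappa-1_{[0,\infty)})(A_r)+\rk1_{[0,\varepsilon_j)}(A_r).
\]
The first term on the right is the same at $r=0$ and $r=1$. Summing the increments shows that \eqref{E:sf} is the winding number of the loop. This gives independence of the choices, (1) and (2); for the sign, replace $\kappa(x)$ by $1-\kappa(-x)$. If $\rho=1$, the loop is constant. If all $A_r$ are invertible, they have a common spectral gap at $0$, and \eqref{E:sf} is zero.
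\end{proof}

By \eqref{E:square}, $\spf(\calD_\Phi,\rho)$ is defined for every smooth $\rho:M\to U(l)$. By (1), it is unchanged under smooth homotopies of $\rho$ and under bounded, compactly supported changes of the potential. In particular, potentials that are only Lipschitz on a compact set need no separate treatment.

\subsection{The codimension zero formula}

Here is the first rotation.

\begin{lemma}[Excision]\label{L:excision}
For $i=1,2$, let $A_i=D_i+V_i$ be a coercive operator on $S_i\to X_i$, and let $U_i$ be a relatively compact open subset of the interior of $X_i$. Let $\rho_i$ be a smooth unitary automorphism of $S_i$ that commutes with Clifford multiplication and equals $1$ outside a compact subset of $U_i$. Suppose a unitary $\iota:L^2(U_1,S_1)\to L^2(U_2,S_2)$ maps $C_c^\infty$ onto $C_c^\infty$ and satisfies $\iota D_1=D_2\iota$ and $\iota\rho_1=\rho_2\iota$ there. Then
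\[
\spf(A_1,\rho_1)=\spf(A_2,\rho_2).
\]
\end{lemma}

\begin{proof}
Put $A=A_1\oplus A_2$. Using $\iota$, regard $L^2(U_1,S_1)\otimes\CC^2$ as a subspace of $L^2(X_1\sqcup X_2)$. Let $p_s$ be the orthogonal projection of $\CC^2$ onto the line through $(\cos\frac{\pi s}2,\sin\frac{\pi s}2)$. Define a unitary
\[
G_s=1+(\rho_1-1)\otimes p_s
\]
on this subspace, and extend it by the identity. Then $G_s\calC=\calC$ and $[D_1\oplus D_2,G_s]=[D_1,\rho_1]\otimes p_s$. Hence $G_s^{-1}AG_s-A$ is bounded, norm continuous in $s$, and supported in $\overline{U_1}\sqcup\overline{U_2}$. By Proposition~\ref{P:sf}, $\spf(A,G_s)$ is constant. Since $G_0=\rho_1\oplus1$ and $G_1=1\oplus\rho_2$, the lemma follows.
\end{proof}

We recall the operators in Theorem~\ref{T:zero}. Let $\uS$ be a Dirac bundle, and let $E,F$ be Hermitian bundles with connections, identified outside a compact set. Then $S=(\uS\otimes E)\oplus(\uS\otimes F)$ has the Dirac operator $D=D_E\oplus(-D_F)$, and $\theta$ swaps the summands where $E$ and $F$ are identified. The bundle $V(E,F)$ on $\double M'$ is $E$ on the first copy of $M'$ and $F$ on the oppositely oriented second copy. We need only the following feature of the construction. Outside a closed collar $N\subset M'$ of $\Sigma$, in which the gluing is smoothed, $D_{V(E,F)}$ equals $D_E$ on the first copy and $-D_F$ on the second.

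\begin{proof}[Proof of Theorem~\ref{T:zero}]
By Proposition~\ref{P:sf}, neither side changes under a homotopy of $\rho$ through maps satisfying the hypothesis, because such maps commute with $\calD_\Phi$ outside $M'$. Compose $\rho$ with an outward flow that pushes $N$ out of $M'$. We may then assume that $\rho^+=\rho^-=e^{ih}$, with $h$ Hermitian and locally constant, on a neighborhood $O$ of the closed set $(M\setminus M')\cup N$. Choose a cutoff $\eta$ supported in $O$ and equal to $1$ near this closed set. After the homotopy $\rho^\pm e^{-is\eta h}$, we have $\rho=1$ outside a compact subset of $U_1=M'\setminus N$.

Let $U_2\subset\double M'$ consist of the two copies of $U_1$. Let $\iota$ place the $E$-component of a section on the first copy and the $F$-component on the second. Then $\iota D=D_{V(E,F)}\iota$ and $\iota\rho=\tilde\rho\iota$, so Lemma~\ref{L:excision} applies.
\end{proof}

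\subsection{The codimension one formula}

Now $\theta$ is defined everywhere, and equals $1$ on $S^0$ and $-1$ on $S^1$. Let $\nu$ be the unit normal of $\Sigma$ pointing into $M'$, and put $J=\rmc(\nu)$. The endomorphism $\Phi_{|\Sigma}$ is invertible. Its positive and negative eigenbundles $S_\pm=S^0_\pm\oplus JS^0_\pm$ are preserved by $\rmc$ and $\theta$. For $D_{\Sigma\pm}$ we may take any formally self-adjoint Dirac-type operators on $S^0_\pm$ with Clifford multiplication $J^{-1}\rmc(\xi)$.

Extend $D_{\Sigma+}$ to an operator $B$ on $S_+$ by requiring $BJ=-JB$. It commutes with $\theta$. Pull $S_+$ back to the cylinder $Z=\Sigma\times\RR$, call the result $S_Z$, and set
\[
D_Z=J(\p_t+B).
\]
This is a formally self-adjoint Dirac-type operator that anticommutes with $\theta$. The function $t$ is a Callias potential for it. Let $\rho_Z(x,t)=\rho(x)$ for $x\in\Sigma$.

\begin{lemma}\label{L:model}
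We have $\spf(D_Z+t\theta,\rho_Z)=-\spf(D_{\Sigma+},\rho_{|\Sigma})$.
\end{lemma}

\begin{proof}
Write $D_Z(r)+t\theta=Q+JB(r)$ with $Q=J\p_t+t\theta$. The two summands anticommute, so the square of their sum is $Q^2+B(r)^2$. Both preserve the joint eigenspaces of $Q^2$ and $B(r)^2$. Since $Q^2=-\p_t^2+t^2+J\theta$ and $J\theta$ is a self-adjoint involution, these eigenspaces are finite dimensional, consist of Schwartz sections, and span $L^2$. Moreover,
\[
\ker Q=\big\{e^{-t^2/2}(1-J)v\;\big|\;v\in L^2(\Sigma,S^0_+)\big\},
\]
and $Q^2\ge2$ on its orthogonal complement. On the kernel, $JB(r)(1-J)v=-(1-J)D_{\Sigma+}(r)v$. Hence $D_Z(r)+t\theta$ and $-D_{\Sigma+}(r)$ have the same eigenvalues in $(-1,1)$, with multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
It suffices to prove the first equality. Indeed, $\theta\calD_{-\Phi}\theta=-\calD_\Phi$, and replacing $\Phi$ by $-\Phi$ exchanges $D_{\Sigma+}$ and $D_{\Sigma-}$. On $M\sqcup Z$ put
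\[
D'=D\oplus D_Z,\qquad\Phi'=\Phi\oplus t,\qquad\rho'=\rho\oplus\rho_Z .
\]
By Lemma~\ref{L:model}, we must show that $\spf(D'+\Phi'\theta,\rho')=0$.

\smallskip\noindent\emph{Step 1: the collar.}
Let $t$ also denote the signed distance from $\Sigma$ in $M$, positive in $M'$. Write $N_\varepsilon=\{|t|\le\varepsilon\}$, in $M$ or in $Z$. Fix $\varepsilon_0<1$ such that $N_{\varepsilon_0}\subset M$ is a tubular neighborhood on which $\Phi$ is invertible. Let $P$ be the positive spectral projection of $\Phi$ there. After a homotopy fixing $\rho_{|\Sigma}$, we may assume that $\rho$ is independent of $t$ on $N_{\varepsilon_0}$.

Parallel transport along the $t$-lines for the connection $P\nabla$, multiplied by the square root of the ratio of the volume densities, gives a bundle map $I:S_Z\to PS$ over $N_{\varepsilon_0}$. It is unitary on $L^2$, commutes with $\theta$ and $\rho$, and is the identity over $\Sigma$.

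For $\varepsilon<\varepsilon_0/2$, choose smooth real functions $a,\beta$ on $\RR$ with $a^2+\beta^2=1$ and $a(t)=\operatorname{sign}t$ for $|t|\ge\varepsilon/2$. Put
\[
L=D(r)\beta I-\beta ID_Z(r)=\rmc(\D\beta)I+\beta\big(D(r)I-ID_Z(r)\big).
\]
The first-order operator in brackets does not depend on $\varepsilon$, and its principal symbol vanishes at $t=0$. So $\|Lv\|\le C\varepsilon\|v\|_{H^1(Z)}+C_\varepsilon\|v\|$. Since $D_Z(r)^2=-\p_t^2+B(r)^2$, we also have $\|v\|_{H^1(Z)}\le C(\|D_Z(r)v\|+\|v\|)$. Fix $\varepsilon$ so small that
\begin{equation}\label{E:L}
\|Lv\|\le\tfrac12\|D_Z(r)v\|+C\|v\|\qquad\text{for }v\in C_c^\infty(Z,S_Z).
\end{equation}
From now on, constants may depend on $\varepsilon$, but not on $r$ or on the parameter $\lambda$ below.

\smallskip\noindent\emph{Step 2: the rotation.}
Let $\zeta:M\to[0,1]$ be a cutoff equal to $1$ on $N_\varepsilon$ and supported in $N_{2\varepsilon}$. Define a smooth endomorphism of $S$ by
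\[
\Phi_1=\begin{cases}-1&\text{on }M'\setminus N_\varepsilon,\\ -aP-(1-P)&\text{on }N_\varepsilon,\\ \Phi|\Phi|^{-\zeta}&\text{elsewhere.}\end{cases}
\]
It commutes with $\rmc$ and $\theta$. Choose a smooth function $z(t)$ with $z=a$ for $|t|\le\varepsilon$, $|z|\ge1$ for $|t|\ge\varepsilon$, and $z=t$ for $|t|\ge2$. On $L^2(M,S)\oplus L^2(Z,S_Z)$ set
\[
\Psi=\begin{pmatrix}\Phi_1&\beta I\\ \beta I^*&z\end{pmatrix}.
\]
This operator is symmetric, commutes with $\theta$ and $\rho'$, and equals $\Phi'$ outside a compact set. Over the two collars $N_\varepsilon$, it is $-1$ on $(1-P)S$ and the reflection $\left(\begin{smallmatrix}-a&\beta\\ \beta&a\end{smallmatrix}\right)$ on $PS\oplus S_Z$. So $\Psi^2=1$ there, while elsewhere $\Psi$ is diagonal and uniformly invertible. For a smooth compactly supported $w=(u,v)$, it follows that
\begin{equation}\label{E:Psi}
\|w\|\le C\|\Psi w\|,\qquad\|\Phi_1u\|\le\|\Psi w\|,\qquad\|u\|_{L^2(N_\varepsilon)}\le\|\Psi w\|.
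\end{equation}

\smallskip\noindent\emph{Step 3: invertibility.}
Let $T_r=D'(r)+\lambda\Psi\theta$ with $\lambda\ge1$. As in \eqref{E:square},
\[
\|T_rw\|^2=\|D'(r)w\|^2+\lambda^2\|\Psi w\|^2
+\lambda\Big(\langle[D,\Phi_1]\theta u,u\rangle+\langle z'J\theta v,v\rangle+2\operatorname{Re}\langle L\theta v,u\rangle\Big).
\]
The Callias condition gives $|[D,\Phi_1]|\le\Phi_1^2+C$, and $z'$ is bounded. The section $L\theta v$ is supported in $N_\varepsilon$. By \eqref{E:L} and \eqref{E:Psi}, the large bracket is therefore at least $-\|D_Z(r)v\|\|\Psi w\|-C\|\Psi w\|^2$. Hence
\[
\|T_rw\|^2\ge\|D_Z(r)v\|^2-\lambda\|D_Z(r)v\|\|\Psi w\|+(\lambda^2-C\lambda)\|\Psi w\|^2
\ge\big(\tfrac34\lambda^2-C\lambda\big)\|\Psi w\|^2 .
\]
For large $\lambda$, every $T_r$ is thus invertible. By \eqref{E:square}, the family $D'(r)+\big((1-s)\Phi'+s\lambda\Psi\big)\theta$ is coercive. Proposition~\ref{P:sf} now gives $\spf(D'+\Phi'\theta,\rho')=\spf(T_0,\rho')=0$.
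\end{proof}

\begin{remark}\label{R:doubled}
The setting of \cite[Theorem~2.13]{Shi} is $S=\uS\oplus\uS$, $\Phi=\phi\oplus\phi$ and
\[
\calD_\Phi=\begin{pmatrix}\phi&\underline D\\ \underline D&-\phi\end{pmatrix},
\]
where $\underline D$ is the Dirac operator of $\uS$. This is a case of Theorem~\ref{T:one}, but a degenerate one. The operator $\calD_\Phi$ anticommutes with $\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$, and $D_{\Sigma\pm}$ can be taken to anticommute with Clifford multiplication by $\nu$ on $\uS$. Both symmetries commute with $\rho$, so all three spectral flows are zero by Proposition~\ref{P:sf}(2). In particular, the two copies of the spin Dirac operator of $\Sigma$ in \cite[Remark~2.15]{Shi} occur with opposite signs. To obtain the spectral flow of a single copy, apply Theorem~\ref{T:one} to the twisted spinor bundle of an even-dimensional spin manifold, with $\theta$ its chirality.
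\end{remark}

\section{Odd K-cowaist and positive scalar curvature}\label{S:psc}

\subsection{K-cowaist and odd Chern characters}\label{SS:cowaist}

Let $M$ be an oriented Riemannian manifold of dimension $n=2m-1\ge3$. Let $E$ be a Hermitian bundle with connection, let $\rho\in C^\infty(M,U(l))$, and put $\omega=\rho^{-1}\D\rho$. The connection $\D+r\omega$ has curvature $R_r=-4r(1-r)R^\rho$, where $R^\rho=\frac14\omega^2$. The even and odd Chern character forms are
\[
\ch(E)=\tr\exp\big(\tfrac{i}{2\pi}R^E\big),\qquad
\ch(\rho)=-\tfrac{i}{2\pi}\int_0^1\tr\Big(\omega\exp\big(\tfrac{i}{2\pi}R_r\big)\Big)\D r .
\]
Their components $\ch_j(E)$ and $\ch_j(\rho)$ have degrees $2j$ and $2j-1$. The norm of a curvature is the supremum of its operator norm on unit decomposable bivectors.

Following \cite[Definition~3.10]{Shi}, consider pairs $(E;\rho)$ for which $E$ is trivial with trivial connection, and $\rho$ is locally constant, outside a compact subset of the interior of $M$. Such a pair is \emph{admissible} if
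\begin{equation}\label{E:adm}
\int_M\ch_{\gamma_1}(E)\wedge\dots\wedge\ch_{\gamma_{m-1}}(E)\wedge\ch_{\gamma_m}(\rho)\ne0
\end{equation}
for some $\gamma_1,\dots,\gamma_m\ge0$. It is \emph{$\hat A$-admissible} if
\begin{equation}\label{E:Aadm}
\int_M\hat A(M)\wedge(\ch(E)-\rk E)\wedge\ch(\rho)\ne0 .
\end{equation}
Then $\Kcw(M)$ and $\hAcw(M)$ are the reciprocals of $\inf(\|R^E\|+\|R^\rho\|)$, taken over admissible and $\hat A$-admissible pairs respectively.

For $k\ge1$ and $\zeta^k=1$, let $E_{k,\zeta}\subset E^{\otimes k}$ be the $\zeta$-eigenbundle of the cyclic shift $\tau$ of the factors. It is a parallel subbundle. Likewise, let $\rho_{k,\zeta}$ be the restriction of $\rho^{\otimes k}$ to the $\zeta$-eigenspace of $\tau$ in $(\CC^l)^{\otimes k}$.

\begin{lemma}\label{L:Adams}
We have $\|R^{E_{k,\zeta}}\|\le k\|R^E\|$ and $\|R^{\rho_{k,\zeta}}\|\le k\|R^\rho\|$. Each $\ch_j(E)$ is a linear combination of the forms $\ch(E_{k,\zeta})$ with $k\le m$, and each $\ch_j(\rho)$ is a linear combination of the forms $\ch(\rho_{k,\zeta})$ with $k\le m$.
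\end{lemma}

\begin{proof}
On a $k$-th tensor power, each of $R^E$, $\omega$ and $R_r$ is replaced by the sum of its $k$ copies acting on the separate factors. This gives the norm bounds. For a suitable direction of the shift, $\tr(\tau(X_1\otimes\dots\otimes X_k))=\tr(X_1\cdots X_k)$. Therefore
\begin{align*}
\sum_\zeta\zeta\,\ch(E_{k,\zeta})&=\tr\exp\big(\tfrac{ik}{2\pi}R^E\big)=\sum_{j=0}^{m-1}k^j\ch_j(E),\\
\sum_\zeta\zeta\,\ch(\rho_{k,\zeta})&=-\tfrac{ik}{2\pi}\int_0^1\tr\Big(\omega\exp\big(\tfrac{ik}{2\pi}R_r\big)\Big)\D r=\sum_{j=1}^{m}k^j\ch_j(\rho).
\end{align*}
Take $k=1,\dots,m$ and invert the Vandermonde matrices.
\end{proof}

\subsection{The upper bound under positive scalar curvature}

We use the odd form of the Atiyah--Singer theorem (\cite[Section~7]{APS}, \cite[Theorem~2.8]{Getzler}). On a closed odd-dimensional spin manifold $Y$, the spin Dirac operator twisted by $E$ satisfies
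\begin{equation}\label{E:AS}
\spf(\slaD_E,\rho)=\pm\int_Y\hat A(Y)\wedge\ch(E)\wedge\ch(\rho).
\end{equation}
The sign depends on conventions and will not matter.

\begin{proposition}\label{P:vanish}
Let $M$ be as in Theorem~\ref{T:psc}. Let $E$ be any Hermitian bundle with connection, and let $\rho=1$ outside a compact subset of the interior of $M$. If $\|R^E\|+\|R^\rho\|<\sigma^2/2$, then
\[
\int_M\hat A(M)\wedge\ch(E)\wedge\ch(\rho)=0 .
\]
\end{proposition}

\begin{proof}
Take $D=\slaD_E\oplus(-\slaD_E)$ with the unitary $\rho\oplus1$. Let $\theta$ swap the summands, and impose the chiral condition if $\p M\ne\emptyset$. The path is $D(r)=\slaD_E(r)\oplus(-\slaD_E)$, where $\slaD_E(r)$ is twisted by $E$ and by $\D+r\omega$. For $u\in\calC$, the integrated Lichnerowicz formula \cite[Appendix~1]{BB} reads
\[
\|D(r)u\|^2=\|\nabla u\|^2+\int_M\big\langle(\tfrac14\scal_g+\mathcal R)u,u\big\rangle+\int_{\p M}\big\langle(\tfrac{n-1}2H-D^\p)u,u\big\rangle .
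\]
Here $H\ge0$ is the mean curvature, $D^\p$ is the boundary Dirac operator, and the twisting term satisfies $|\mathcal R|\le\frac12n(n-1)(\|R^E\|+\|R^\rho\|)$. Since $D^\p$ anticommutes with $\rmc(\nu)\theta$, we have $\langle D^\p u,u\rangle=0$. So the $D(r)$ are uniformly invertible, and $\spf(D,\rho\oplus1)=0$.

Choose a relatively compact open set $U$ containing the support of $\rho-1$, and a compact domain in the interior of $M$ whose own interior contains $\overline U$. Its double $Y$ is a closed spin manifold. Extend the metric and $E$ from $U$ to $Y$, and extend $\rho$ by $1$. By Lemma~\ref{L:excision}, the spectral flow of $\slaD_E\oplus(-\slaD_E)$ and $\rho\oplus1$ on $Y$ also vanishes. It equals \eqref{E:AS}, whose integrand is supported in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:psc}]
Let $(E;\rho)$ be admissible or $\hat A$-admissible. Outside a compact subset $K$ of the interior, $E$ is flat and $\rho=e^{ih}$ with $h$ Hermitian and locally constant. Replace $\rho$ there by $e^{i\eta h}$, where $\eta=1$ near $K$ and $\eta$ has compact support in the interior. Outside $K$ we then have $\omega=ih\,\D\eta$ and $\omega^2=0$. So $R^\rho$ is unchanged. The integrals \eqref{E:adm} and \eqref{E:Aadm} are unchanged too, since $n\ge3$ and their integrands have no component of degree $n$ outside $K$. We may thus assume that $\rho=1$ near infinity and near $\p M$.

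If \eqref{E:Aadm} holds, then the integral in Proposition~\ref{P:vanish} is non-zero either for $(E;\rho)$ or for $\rho$ paired with the trivial line bundle. In both cases $\|R^E\|+\|R^\rho\|\ge\sigma^2/2$. This is the first bound.

If \eqref{E:adm} holds, its integrand has pure degree $n$, so it is unchanged by multiplication with $\hat A(M)$. Expanding each factor by Lemma~\ref{L:Adams}, we find
\[
\int_M\hat A(M)\wedge\ch(E')\wedge\ch(\rho')\ne0 ,
\]
where $E'$ is a tensor product of $m-1$ of the bundles $E_{k,\zeta}$, and $\rho'$ is one of the maps $\rho_{k,\zeta}$, always with $k\le m$. By Proposition~\ref{P:vanish},
\[
\tfrac12\sigma^2\le\|R^{E'}\|+\|R^{\rho'}\|\le m(m-1)\big(\|R^E\|+\|R^\rho\|\big).
\]
Since $2m(m-1)=\frac12(n^2-1)$, this is the second bound.
\end{proof}

\begin{remark}
In \cite{Shi}, the second bound is deduced from the first through the inequality $\Kcw\le c(n)\,\hAcw$ of \cite[Theorem~1.7]{Shi}. We have avoided it because, with the term $-\rk E$ in \eqref{E:Aadm}, it fails for the sphere $\mathrm S^n$. There $\ch(E)-\rk E$ is exact, so no pair is $\hat A$-admissible, while a trivial line bundle and a generator of $K^{-1}(\mathrm S^n)$ form an admissible pair. If that term is omitted, the last paragraph of the proof gives the inequality with $c(n)=\frac14(n^2-1)$.
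\end{remark}

\end{document}
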